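\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\GCat}{\textnormal{Gray-Cat}}
\newcommand{\twocat}{\textnormal{2-Cat}}
\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\V}{\mathcal V}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}
\newcommand{\BB}{\mathbf B}
\newcommand{\md}[1]{\mathsf{#1}}
\newcommand{\bx}{\boxtimes}
\newcommand{\Pa}{\mathrm{Path}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The monoidal biclosed structures on the category of Gray-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourke and Gurski proved that any monoidal biclosed structure on the category of Gray-categories, when evaluated at two ordinary categories, agrees up to dimension two with the funny or the cartesian product. We determine these structures completely. There are $74$ of them, together with one family of proper class size which is described by Bergman's E-systems. Without assuming associativity, we also extend the theorem of Bourke and Gurski from ordinary categories to arbitrary Gray-categories.
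\end{abstract}

\section{Introduction}

The category $\GCat$ of small Gray-categories and Gray-functors has two familiar symmetric monoidal closed structures.
\begin{enumerate}
\item[(1)] The \emph{funny tensor product} $A\star B$ \cite{Weber}, whose transformations are subject to no naturality condition.
\item[(2)] The tensor product of enriched categories \cite{Kelly}, whose transformations are strictly natural.
\end{enumerate}
One would like something in between, as the Gray tensor product provides for 2-categories, but Crans \cite{Crans} argued that no biclosed structure can supply it. Bourke and Gurski \cite{BG} proved a precise form of this claim, whose central observation they trace back to Dolan. Their theorem says that if $\otimes$ is a biclosed bifunctor with unit on $\GCat$, and $A$ and $B$ are ordinary categories, then $A\otimes B$ has only identity 2-cells and has underlying category $A\star B$ or $A\times B$. They deduce that $\GCat$ is not a monoidal model category.

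That theorem concerns only ordinary categories, and even there it is silent about 3-cells. Later work has gone around the obstruction, by means of skew monoidal structures \cite{BL1,BL2} or closed structures that are not monoidal \cite{Miranda}. To our knowledge it has remained open which monoidal biclosed structures $\GCat$ actually has. For $\Cat$ the question was answered by Foltz, Lair and Kelly \cite{FLK}: there are two.

The answer for $\GCat$ is longer, for the following reason. The obstruction prevents a transformation $\eta\colon F\to G$ from being weakly natural at 1-cells. But suppose that it is strictly natural at 1-cells. At a 2-cell $\alpha$ we then obtain two parallel 2-cells by whiskering $F\alpha$ and $G\alpha$ with $\eta$, and nothing prevents us from joining these by a 3-cell. There is further freedom when a 2-cell of $A$ meets a 2-cell of $B$. In $A\otimes B$ they can pass one another by two different interchangers. These may or may not be identified, and one may adjoin yet more ways of passing.

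Our main result, Theorem~\ref{thm:main}, says that every monoidal biclosed structure other than the funny one arises from such choices, and says exactly which choices are possible. The list consists of $74$ structures, together with two more for each isomorphism class of non-empty \emph{E-systems}. E-systems are the combinatorial objects by which Bergman \cite{Bergman} classified the representable endofunctors of the category of monoids. Corollary~\ref{cor:cat} deduces that at ordinary categories $A\otimes B$ is exactly $A\star B$ or $A\times B$, with no extra 3-cells. Theorem~\ref{thm:nonassoc} uses only the hypotheses of \cite{BG}, and determines the underlying sesquicategory of $A\otimes B$ for all Gray-categories $A$ and $B$.

Our method descends from that of \cite{FLK,BG}. We start from the theorem of \cite{BG}, and Lemmas~\ref{lem:fibres} and~\ref{lem:gen} adapt the counit arguments used there and in \cite{Lumsdaine}. Section~2 reduces a tensor product of Gray-categories to three operations on ordinary categories. Section~3 constructs the structures on the list. Section~4 proves that the list is complete, and ends by discussing the role of associativity.

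\section{Cocontinuous bifunctors with unit}

\subsection{Conventions.}
Cells are composed in diagrammatic order. In a Gray-category a semicolon denotes composition along an object (including whiskering), juxtaposition denotes composition along a 1-cell, and a dot denotes composition along a 2-cell. We write $|A|_1$ and $|A|_2$ for the underlying category and sesquicategory of $A$. These truncations, and the inclusion $\Cat\to\GCat$, are cocontinuous \cite[Section~4]{BG}. The free-living arrow, composable pair, isomorphism and $n$-cell are $\two$, $\three$, $J$ and $G_n$. A commutative monoid $M$ gives a Gray-category $\BB^3M$ with a single 2-cell and with $M$ as its 3-cells.

The Gray tensor product of 2-categories is written $X\bx Y$. Its underlying category is the funny tensor product of those of $X$ and $Y$, and the comparison $X\bx Y\to X\times Y$ is locally fully faithful \cite{BG2}. The funny tensor product $A\star B$ of Gray-categories is the pushout of $A\times \mathrm{ob}B\leftarrow \mathrm{ob}A\times\mathrm{ob}B\to\mathrm{ob}A\times B$.

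By a \emph{tensor} we mean a bifunctor on $\GCat$ which is cocontinuous in each variable and has a two-sided unit. As $\GCat$ is locally presentable, cocontinuity is equivalent to biclosedness. Here is our starting point.

\begin{Theorem}[Bourke and Gurski \cite{BG}]\label{thm:BG}
The unit of any tensor $\otimes$ is the terminal object $1$. For categories $A$ and $B$ the Gray-category $A\otimes B$ has only identity 2-cells, and the bifunctor $|A\otimes B|_1$ on $\Cat$ is the funny or the cartesian product.
\end{Theorem}

The identity functor of $\GCat$ has no non-trivial endomorphism. So unit isomorphisms are unique, and are respected by every natural transformation between tensors; we suppress them. Since the unit is terminal there are projections from $A\otimes B$ to $A$ and $B$, and there is a canonical map $A\star B\to A\otimes B$.

An object of one of $A,B,C$ gives a map from the tensor of the other two into $(A\otimes B)\otimes C$, and one into $A\otimes(B\otimes C)$. We call these maps \emph{faces}. The associator of a monoidal structure commutes with faces, by naturality and coherence. The \emph{mirror} of $\otimes$ is the tensor $(A,B)\mapsto B\otimes A$.

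We shall use three general facts.
\begin{enumerate}
\item[(F1)] A natural transformation between cocontinuous functors out of $\GCat$ is invertible if it is so at $G_3$, as one sees by passing to right adjoints. The same holds for $\Cat$ and $\two$.
\item[(F2)] Suppose that a subcategory $Z\subseteq C$ contains both factors of every composite that it contains. Then restriction $\Cat/C\to\Cat/Z$ is cocontinuous \cite{Conduche}. Likewise, for 2-categories or Gray-categories over a poset, the fibre over an element is a cocontinuous functor; its right adjoint puts a terminal fibre over every other element.
\item[(F3)] Suppose that some isomorphisms in a category form a forest. Contracting them, that is, making them identities, gives an equivalence of categories.
\end{enumerate}

\subsection{Suspensions and squares.}
Let $\V$ be $(\Set,\times)$, $(\Cat,\times)$ or $(\twocat,\bx)$, and for the moment write $\bx$ in all three cases. Let $[X_1,\dots,X_n]$ be the $\V$-category freely generated by objects $0,\dots,n$ and a hom $X_i$ from $i-1$ to $i$. Thus $\two=[1]$, $G_2=[[1]]$ and $G_3=[[\two]]$. There is a \emph{long edge} $[X\bx X']\to[X,X']$, and there are \emph{collapses} from $[X,X']$ to $[X]$ and to $[X']$. The functor $[-]$ preserves connected colimits, and $[\emptyset]=1+1$.

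A \emph{square} with sides $X,Y$ is a $\V$-category over the poset $\two\times\two$ with terminal fibres, whose horizontal homs are $X$ and whose vertical homs are $Y$. It amounts to an object $D$, its \emph{diagonal}, with maps $X\bx Y\to D\leftarrow Y\bx X$. Comparing universal properties gives two formulas.
\begin{enumerate}
\item[(S1)] If squares $(X,Y,D)$ and $(X',Y,D')$ are glued along a side $[Y]$, then the \emph{corner hom}, from the first object to the last, is
\[ D\bx X'\;+_{X\bx Y\bx X'}\;X\bx D'. \]
\item[(S2)] A connected colimit of squares $(X_i,Y_i,D_i)$ is a square with sides $X=\mathrm{colim}\,X_i$ and $Y=\mathrm{colim}\,Y_i$. Its diagonal is the pushout of $\mathrm{colim}\,D_i$ along
\[ \mathrm{colim}(X_i\bx Y_i+Y_i\bx X_i)\longrightarrow X\bx Y+Y\bx X. \]
In particular it is $\mathrm{colim}\,D_i$ when one of the sides is constant.
\end{enumerate}

\begin{Lemma}\label{lem:fibres}
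Let $F$ be a cocontinuous endofunctor of $\V\textnormal{-Cat}$ with a natural transformation to the identity. Then the two maps $F1\to F[X]$ are isomorphisms onto the two fibres of $F[X]\to[X]\to\two$.
\end{Lemma}
\begin{proof}
Both maps are split monomorphisms. The long edge $[X]\to[X,1]$ carries the fibre of $F[X]$ over $1$ into the fibre of $F[X,1]=F[X]+_{F1}F[1]$ over $2$. By (F2) the latter is a fibre of $F[1]$. The collapse $[X,1]\to[X]$ is a retraction of the long edge and is constant on $[1]$. Hence the identity of our fibre factors through $F1$. For the other fibre use $[1,X]$.
\end{proof}

Let $\otimes$ be a tensor and let $X,Y$ be 2-categories. Applying the lemma in each variable shows that $[X]\otimes[Y]$ is a square with sides $X$ and $Y$. Call its diagonal $D(X,Y)$. This has projections to $X$ and $Y$. In each variable $D$ preserves the initial object and, by (S2), connected colimits, so it is cocontinuous in each variable.

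\begin{Proposition}\label{prop:funny}
If $|\two\otimes\two|_1=\two\star\two$, then $A\star B\to A\otimes B$ is invertible for all Gray-categories $A$ and $B$.
\end{Proposition}
\begin{proof}
By Theorem~\ref{thm:BG}, $D(1,1)$ has two objects and only identity 1-cells. So $D(X,Y)$ splits as $D_L(X,Y)+D_R(X,Y)$, the summands receiving $X\bx Y$ and $Y\bx X$. By (S1) the corner hom of $[X,1]\otimes[Y]$ splits into three summands, one for each path across $\three\star\two$. The long edge carries $D_L(X,Y)$ into the summand $X\bx D_L(1,Y)$. Consider
\[ X\bx Y\longrightarrow D_L(X,Y)\longrightarrow X\bx D_L(1,Y)\longrightarrow X\bx Y\longrightarrow D_L(X,Y). \]
The first three maps compose to the identity, since the long edge induces a Gray-functor. So do the last three, since the last two give the action of the collapse. Thus $D_L(X,Y)=X\bx Y$, and similarly $D_R(X,Y)=Y\bx X$. Now apply (F1).
\end{proof}

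\subsection{Three operations on categories.}
Call a tensor \emph{flat} if $\two\otimes\two=\two\times\two$, that is, if $D(1,1)=1$. For a flat tensor we may repeat the preceding analysis one dimension lower. For categories $U$ and $W$, Lemma~\ref{lem:fibres} gives
\[ D([U],1)=[H(U)],\qquad D(1,[W])=[K(W)], \]
and shows that the 2-category $D([U],[W])$ is a square with sides $H(U)$ and $K(W)$. We write $P(U,W)$ for its diagonal, and
\[ L,R\colon H(U)\times K(W)\longrightarrow P(U,W) \]
for its structure maps, where $L$ traverses the side $H(U)$ first. As before, $H$, $K$ and $P$ are cocontinuous in each variable. There are projections $P(U,W)\to H(U)\to U$ and $P(U,W)\to K(W)\to W$. By Lemma~\ref{lem:fibres} the fibres of $H(\two)\to\two$ are copies of $H(1)$, and those of $P(\two,W)\to\two$ are copies of $P(1,W)$. An arrow of a category over $\two$ is a \emph{cross arrow} if it lies in neither fibre.

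The two structure maps $X\to D(X,1)$ give two sections of $H(U)\to U$, whose images we call $U_0$ and $U_1$. In particular $I=H(1)$ and $I'=K(1)$ have distinguished objects $0$ and $1$, possibly equal. The objects $L(i,j)$ and $R(i,j)$ of $P(1,1)$ are written $L_{ij}$ and $R_{ij}$. By (S1) the long edge $\two\to\three$ induces
\[ m\colon H(U)\longrightarrow H(U)+_UH(U), \]
and the two collapses give retractions of $m$.

By (F1), a natural transformation of flat tensors is invertible as soon as it is invertible on $H(\two)$, $K(\two)$ and $P(\two,\two)$.

\begin{Lemma}\label{lem:gen}
Let $\otimes$ be a flat tensor.
\begin{enumerate}
\item[(a)] The only objects of $I$ and of $I'$ are $0$ and $1$. The only objects of $P(1,1)$ are the $L_{ij}$ and $R_{ij}$.
\item[(b)] If $I$ is discrete, the only cross arrows of $H(\two)$ are those of $\two_0$ and $\two_1$.
\item[(c)] For any functor $H(U)\to\two$, the category $P(U,W)$ is generated by its two fibres over $\two$ and the images of $L$ and $R$.
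\end{enumerate}
\end{Lemma}
\begin{proof}
The functor $m$ carries an object of $I$, or a cross arrow as in (b), into one of the two summands. One of the retractions of $m$ carries that summand into $U_0$ or $U_1$. This proves (b) and the first half of (a).

Next consider the 2-functor $[W]\to[W\times W]\to[W,W]$, of which both collapses are retractions. Applying $D([U],-)$ and (S1), we obtain a functor over $H(U)$
\[ P(U,W)\longrightarrow P(U,W)\times K(W)\;+_{K(W)\times H(U)\times K(W)}\;K(W)\times P(U,W). \]
It has two retractions over $H(U)$, and each summand is carried into the image of $L$ or $R$ by one of them. Every object of the pushout lies in a summand, which completes (a). Every cross arrow of the pushout is a composite of one cross arrow from a summand with arrows in the fibres, which gives (c).
\end{proof}

\subsection{Comonoids in the category of monoids.}
An \emph{E-system} $N$ consists of disjoint sets $N^+$ and $N^-$ and a set of \emph{relators}. These are words of length two with one letter from each set, and we require that $x=z$ whenever $xy$ and $yz$ are both relators. Let $Q(N)$ be the monoid generated by $N^+\sqcup N^-$ in which the relators are set equal to $1$. We use single and double primes for the two inclusions of a monoid $Q$ into the coproduct $Q*Q$. Then $Q(N)$ has a comultiplication given by $x\mapsto x'x''$ for $x\in N^+$ and $y\mapsto y''y'$ for $y\in N^-$.

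\begin{Theorem}[{Bergman \cite[Section~9.6]{Bergman}}]\label{thm:Bergman}
Let $m\colon Q\to Q*Q$ be a coassociative and counital homomorphism of monoids. Put
\[ N^+=\{x\neq1: m(x)=x'x''\},\qquad N^-=\{y\neq 1:m(y)=y''y'\}, \]
and take as relators those words $xy$ and $yx$ which equal $1$ in $Q$. Then $N$ is an E-system and $Q(N)\to Q$ is an isomorphism. Applied to the monoid of an E-system, this construction returns that E-system.
\end{Theorem}

\section{Monoidal biclosed structures on $\GCat$}

We describe each tensor by saying what the maps out of it are.

\subsection{Six modes of naturality.}
A \emph{flat bimap} $F\colon A,B\to C$ is a Gray-functor $A\star B\to C$ such that
\begin{equation}\label{eq:flat}
F(f,b);F(a',g)=F(a,g);F(f,b')
\end{equation}
for all 1-cells $f\colon a\to a'$ and $g\colon b\to b'$. If $\alpha$ is a 2-cell or 3-cell of $A$ from $a$ to $a'$, and $\beta$ is one of $B$ from $b$ to $b'$, put
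\begin{align*}
\alpha_0&=F(\alpha,b);F(a',g), & \alpha_1&=F(a,g);F(\alpha,b'),\\
\beta_0&=F(a,\beta);F(f,b'), & \beta_1&=F(f,b);F(a',\beta).
\end{align*}
The 1-cells $g$ and $f$ will be clear from the context. There are six \emph{modes} of relating $\alpha_0$ to $\alpha_1$.
\begin{itemize}
\item In mode $\md n$ nothing is required.
\item In mode $\md e$ we require $\alpha_0=\alpha_1$ for 2-cells $\alpha$.
\item In mode $\md s$ we require $\alpha_0=\alpha_1$ for 2-cells and 3-cells.
\item In the \emph{weak} modes $\md l,\md o,\md p$ we are given, for each 2-cell $\alpha$ and each $g$, a 3-cell $h_{\alpha,g}$. It goes from $\alpha_0$ to $\alpha_1$ in modes $\md l$ and $\md p$, goes the other way in mode $\md o$, and is invertible in mode $\md p$.
\end{itemize}
The cells $h_{\alpha,g}$ must be natural with respect to 3-cells of $A$, must be identities when $\alpha$ or $g$ is, and must satisfy
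\begin{equation}\label{eq:h}
\begin{gathered}
h_{\alpha\alpha',g}=h_{\alpha,g}\,h_{\alpha',g},\qquad
h_{f;\alpha;f',\,g}=F(f,b);h_{\alpha,g};F(f',b'),\\
h_{\alpha,\,g;g'}=(h_{\alpha,g};F(a',g'))\cdot(F(a,g);h_{\alpha,g'}),
\end{gathered}
\end{equation}
with the last composite reversed in mode $\md o$. On each hom 2-category of $A$ they thus form an icon \cite{Icons}. In modes $\md e$ and $\md s$ we let $h_{\alpha,g}\colon\alpha_0\Rrightarrow\alpha_1$ denote the identity.

The same six modes apply to $\beta_0$ and $\beta_1$, and here we call the 3-cells $k_{f,\beta}$. A \emph{$(\mu,\nu)$-bimap} is a flat bimap with mode $\mu$ for the cells of $A$ and mode $\nu$ for those of $B$.

\subsection{The types.}
Given 2-cells $\alpha$ of $A$ and $\beta$ of $B$ there are invertible 3-cells
\[ \chi^+_{\alpha,\beta}\colon\alpha_0\beta_1\Rrightarrow\beta_1\alpha_0,\qquad
\chi^-_{\alpha,\beta}\colon\alpha_1\beta_0\Rrightarrow\beta_0\alpha_1 . \]
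The first is the interchanger of $F(\alpha,b)$ with $F(a',\beta)$. The second is the inverse of the interchanger of $F(a,\beta)$ with $F(\alpha,b')$.

Suppose first that $\mu,\nu\in\{\md s,\md l,\md o,\md p\}$. Write $\alpha_\bot,\alpha_\top$ for the source and target of $h$, and $\beta_\bot,\beta_\top$ for those of $k$. Composing $\chi^\pm$ and their inverses with $h$ and $k$ gives
\[ \hat\chi^\pm\colon\alpha_\bot\beta_\bot\Rrightarrow\beta_\top\alpha_\top,\qquad
\check\chi^\pm\colon\beta_\bot\alpha_\bot\Rrightarrow\alpha_\top\beta_\top , \]
and we may consider the two equations
\begin{equation}\label{eq:two}
\hat\chi^+=\hat\chi^-,\qquad \check\chi^+=\check\chi^- .
\end{equation}
Unless $(\mu,\nu)$ is $(\md l,\md l)$ or $(\md o,\md o)$ they are equivalent, since each is obtained from the other by composing with invertible cells.

Suppose instead that $\mu,\nu\in\{\md e,\md s\}$, so that we may drop the subscripts on 2-cells. A \emph{crossing} is a family of 3-cells $x_{\alpha,\beta}\colon\alpha\beta\Rrightarrow\beta\alpha$ which are identities when $\alpha$ or $\beta$ is, and which satisfy
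\begin{equation}\label{eq:cross}
\begin{aligned}
x_{\alpha\alpha',\beta}&=(\alpha\,x_{\alpha',\beta})\cdot(x_{\alpha,\beta}\,\alpha'), &
x_{f;\alpha;f',\,\beta}&=F(f,b);x_{\alpha,\beta};F(f',b'),\\
x_{\alpha,\beta\beta'}&=(x_{\alpha,\beta}\,\beta')\cdot(\beta\,x_{\alpha,\beta'}), &
x_{\alpha,\,g;\beta;g'}&=F(a,g);x_{\alpha,\beta};F(a',g').
\end{aligned}
\end{equation}
No naturality with respect to 3-cells is required. A \emph{reverse crossing} goes from $\beta\alpha$ to $\alpha\beta$, and satisfies the same axioms with the dot composites reversed. By the axioms for a Gray-category, $\chi^+$ and $\chi^-$ are crossings. We consider seven \emph{rules}, of which the last five entail $\alpha\beta=\beta\alpha$:
\[
\begin{array}{lll}
1.\ \text{no condition};\quad & 3.\ \alpha\beta=\beta\alpha; & 5.\ \chi^+=1;\\
2.\ \chi^+=\chi^-; & 4.\ \alpha\beta=\beta\alpha\text{ and }\chi^+=\chi^-;\quad & 6.\ \chi^-=1;\\
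&&7.\ \chi^+=\chi^-=1.
\end{array}
\]
For an E-system $N$, an \emph{$N$-structure} consists of a crossing for each element of $N^+$ and a reverse crossing for each element of $N^-$, such that each relator composes to an identity.

The \emph{types} of bimap are the following.
\begin{center}
\begin{tabular}{llll}
 & modes & further requirements & number\\ \hline
(I) & $\mu=\md n$ or $\nu=\md n$ & none & $11$\\
(II) & $\mu,\nu\in\{\md s,\md l,\md o,\md p\}$, not both $\md s$ & any subset of \eqref{eq:two} & $13\cdot2+2\cdot4=34$\\
(III) & $\mu,\nu\in\{\md e,\md s\}$ & one of the seven rules & $4\cdot7=28$\\
(IV) & $\mu=\nu=\md s$ & rule 1 or 2, and an & \\
 & & $N$-structure with $N\neq\emptyset$ & a proper class
\end{tabular}
\end{center}
In (II) we identify equivalent sets of equations, and in (IV) we identify isomorphic E-systems. For example, in modes $(\md s,\md s)$ rule 2 gives the tensor product of enriched categories and rule 7 gives the cartesian product.

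We also need some near misses. A \emph{pretype} is a type, or any pair of modes with no further requirement, or a pair of modes in $\{\md e,\md s\}$ with any rule and any E-system.

\begin{Proposition}\label{prop:exist}
For each pretype $\tau$, the $\tau$-bimaps are represented by a flat tensor $\otimes_\tau$.
\end{Proposition}
\begin{proof}
We obtain $A\otimes_\tau B$ from $A\star B$ by adjoining 3-cells and imposing equations. The axioms for identities show that $1$ is a unit and that $\two\otimes_\tau\two=\two\times\two$. We must show that the set of $\tau$-bimaps $A,B\to C$ turns colimits in $A$ or in $B$ into limits.

\emph{The modes.} Define a Gray-category $C^\mu$, a variant of the path space of \cite{Gohla}, as follows. Its objects are the 1-cells of $C$, and a 1-cell $u\to v$ is a pair $(f^0,f^1)$ with $f^0;v=u;f^1$. A 2-cell is a pair of 2-cells $(\alpha^0,\alpha^1)$, equipped when $\mu\neq\md n$ with a 3-cell $h$ between $\alpha^0;v$ and $u;\alpha^1$ of the kind that $\mu$ prescribes. A 3-cell is a pair of 3-cells, which must commute with the cells $h$ when $\mu$ is $\md s$ or weak. The operations are componentwise, with the cells $h$ treated as in the first line of \eqref{eq:h}.

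The one thing to check is that componentwise interchangers commute with the cells $h$. Write $\chi(-,-)$ for interchangers in $C$. For 2-cells $\alpha$ from $u$ to $v$ and $\gamma$ from $v$ to $w$, consider
\[ \chi(\alpha^0,\gamma^0;w),\qquad \chi(\alpha^0,v;\gamma^1)=\chi(\alpha^0;v,\gamma^1),\qquad \chi(u;\alpha^1,\gamma^1). \]
By naturality of interchangers, the cell $h$ of $\gamma$ intertwines the first with the second, and that of $\alpha$ intertwines the second with the third. This is what is needed.

The last formula of \eqref{eq:h} makes $C^\mu\rightrightarrows C$ a category in $\GCat$; its composition is a Gray-functor by the interchange law in the homs of $C$. A $(\mu,\md n)$-bimap is now a Gray-functor $A\star B\to C$ together with a functor from $|B|_1$ to the category $\GCat(A,C^\mu)\rightrightarrows\GCat(A,C)$, the two inducing the same map $A\star|B|_1\to C$. So the set of such bimaps is a pullback of three sets, each of which turns colimits in either variable into limits. The same holds for $(\md n,\nu)$, and hence for $(\mu,\nu)$ by a further pullback.

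\emph{The further requirements.} Let $Z$ be the Gray-category which represents $(\mu,\nu)$-bimaps $-,B\to C$. By mirror symmetry it suffices to find such an object $Z'$ for $\tau$-bimaps. We keep the objects and 1-cells of $Z$. As 2-cells we take the $\tau$-bimaps $G_2,B\to C$, and as 3-cells all 3-cells of $Z$ between the underlying 2-cells. Then $Z'$ inherits interchangers from $Z$ and has the required property, provided that its 2-cells are closed under the identities, composites and whiskerings dictated by the axioms in the variable $\alpha$. Identities cause no difficulty.

Consider an $N$-structure. We use the first line of \eqref{eq:cross} to define composition and whiskering, and the sesquicategory axioms are immediate. We must check that the second line is preserved. Whiskering in either variable acts by a 2-functor, and whiskerings in the two variables commute by \eqref{eq:flat}. This leaves the two expansions of $x_{\alpha\alpha',\beta\beta'}$. They differ only in the order of $x_{\alpha,\beta}$ and $x_{\alpha',\beta'}$, which act on disjoint parts of $\alpha\beta\alpha'\beta'$ and so commute. Reverse crossings are similar, and a relator holds at $\alpha\alpha'$ by two successive cancellations. The equation $\alpha\beta=\beta\alpha$ is stable under composition and whiskering, as is any equation between two crossings. So the seven rules are stable too.

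Finally consider \eqref{eq:two}. By reversing 3-cells it suffices to treat the first equation. Let $u_\alpha\colon\alpha_\bot\beta_1\Rrightarrow\beta_1\alpha_\top$ and $v_\alpha\colon\alpha_\bot\beta_0\Rrightarrow\beta_0\alpha_\top$ be the composites of $\chi^+$ and of $\chi^-$ with $h$. The equation says that $k$ intertwines $u_\alpha$ and $v_\alpha$. We have $u_{\alpha\alpha'}=(\alpha_\bot u_{\alpha'})\cdot(u_\alpha\alpha'_\top)$, and likewise for $v$, so the equation passes to composites. On replacing $\alpha$ by $\alpha;f'$, the cell $v_\alpha$ is simply whiskered. By naturality of interchangers, $k_{f',\beta}$ intertwines $u_{\alpha;f'}$ with the whiskering of $u_\alpha$. Since $k_{f;f',\beta}$ is the composite of $k_{f,\beta}$ and $k_{f',\beta}$, the equation holds at $\alpha;f'$. For whiskering on the other side, exchange $u$ and $v$.
\end{proof}

In $[[U]]$ no 2-cell is a non-trivial composite or whiskering. We can therefore read off the three operations of $\otimes_\tau$ from the definitions. For $U\in\{1,\two\}$ we have
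\[
\begin{array}{c|cccccc}
\mu&\md n&\md e&\md s&\md l&\md o&\md p\\ \hline
H(U)&U+U&U+_{\mathrm{ob}U}U&U&\two\times U&\two^{op}\times U&J\times U
\end{array}
\]
and similarly for $K$. The category $P_\tau(U,W)$ is generated by two copies $L,R$ of $H(U)\times K(W)$, by isomorphisms $\chi^\pm$ natural in $U\times W$, and by a copy of $N^+\sqcup N^-$ over each object of $U\times W$. Its relations are the equations of $\tau$.

\subsection{Associativity.}

\begin{Proposition}\label{prop:assoc}
If $\tau$ is a type, then $\otimes_\tau$ underlies a unique monoidal structure. If $\tau$ is a pretype but not a type, it underlies none. When one mode is $\md e$ and the other is weak, there is not even an isomorphism $(\two\otimes_\tau G_2)\otimes_\tau\two\cong\two\otimes_\tau(G_2\otimes_\tau\two)$ commuting with faces.
\end{Proposition}
\begin{proof}
A \emph{trimap} $A,B,C\to Z$ is a Gray-functor $A\star B\star C\to Z$ with the structure of a $\tau$-bimap in each pair of variables, at each object of the third. Let $f,g,d$ range over the 1-cells, and $\alpha,\beta,\gamma$ over the 2-cells, of $A,B,C$ respectively.

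A Gray-functor $(A\otimes_\tau B)\otimes_\tau C\to Z$ is a $\tau$-bimap $A,B\to\Hom(C,Z)$, where the $n$-cells of $\Hom(C,Z)$ are the $\tau$-bimaps $G_n,C\to Z$. Besides its components, a 1-cell of $\Hom(C,Z)$ carries the cells $k_{-,\gamma}$, and a 2-cell carries the cells $h_{-,d}$ and $x_{-,\gamma}$ for $x\in N$. A 3-cell is just a family of components, which must commute with the cells $h_{-,d}$ when $\mu$ is $\md s$ or weak.

So our Gray-functor is a trimap with two properties. Each equation imposed on 1-cells or 2-cells must also hold for the cells that they carry, and each given family of 3-cells must be a 3-cell of $\Hom(C,Z)$. Explicitly:
\begin{enumerate}
\item[(T1)] If $\mu$ is weak, the square formed by the cells $h_{\alpha,g}$ and $h_{\alpha,d}$ commutes.
\item[(T2)] If $\nu$ is weak, the square formed by the cells $k_{f,\gamma}$ and $k_{g,\gamma}$ commutes.
\item[(T3)] If one of the modes is weak, $\mu\notin\{\md n,\md e\}$ and $\nu\neq\md n$, the square formed by the cells $k_{f,\beta}$ and $h_{\beta,d}$ commutes.
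\item[(T4)] For $x\in N$, the cells $x_{\beta,\gamma}$ commute with $f$ and the cells $x_{\alpha,\gamma}$ commute with $g$. If $\mu=\md s$, the cells $x_{\alpha,\beta}$ commute with $d$.
\item[(T5)] Under rules 3 to 7, we have $x_{\alpha\beta,\gamma}=x_{\beta\alpha,\gamma}$ for $x\in N$, both sides being expanded by \eqref{eq:cross}.
\end{enumerate}
Here (T1) comes from the family $h_{\alpha,g}$, and (T2) from \eqref{eq:flat}. Condition (T3) comes from the family $k_{f,\beta}$ or the equation $\beta_0=\beta_1$. The three parts of (T4) come from $\beta_0=\beta_1$, from $\alpha_0=\alpha_1$ and from the family $x_{\alpha,\beta}$. Lastly (T5) comes from $\alpha\beta=\beta\alpha$. Gray-functors out of $A\otimes_\tau(B\otimes_\tau C)$ are the trimaps satisfying the mirror conditions, in which $A,h,\mu$ are exchanged with $C,k,\nu$.

If $\tau$ is a type, the two lists of conditions coincide. We obtain a natural associativity isomorphism commuting with faces. It is unique, since the faces are jointly epimorphic. The triangle axiom holds by construction. The pentagon commutes when one of its four objects is $1$, and so always, since tensoring preserves jointly epimorphic families.

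Every other pretype falls under one of the following cases or its mirror. In each we give a trimap satisfying just one of the two lists.

\emph{Suppose that $\mu$ is weak and $\nu=\md e$.} Take $\two,G_2,\two\to\BB^3\mathbb Z$ with $h_{\beta,d}=a$ at the object $a\in\{0,1\}$ of the first variable. This violates (T3), whose mirror is vacuous.

\emph{Suppose that $N\neq\emptyset$ and $\mu=\md e$.} Take $G_2,G_2,\two\to\BB^3\mathbb Z$ with $x_{\alpha,\beta}=\pm c$ for $x\in N^\pm$ at the object $c\in\{0,1\}$ of the last variable. This satisfies the first list and violates the mirror of (T4).

\emph{Suppose that $N\neq\emptyset$ and the rule is one of 3 to 7.} Consider the skeletal groupoid whose objects are the subsets of $\{\alpha,\beta,\gamma\}$ and a symbol $\infty$. The automorphism groups of $\{\alpha,\beta\}$, $\{\alpha,\gamma\}$ and $\{\alpha,\beta,\gamma\}$ are free on $u$, on $v$, and on $u,v$ respectively, and the others are trivial. Multiply disjoint subsets by taking their union and including the groups, and let all other products be $\infty$. This is a commutative monoid in $\Cat$, and so a strict 3-category $Z$ with a single 1-cell. Take $G_2,G_2,G_2\to Z$ sending the three 2-cells to the singletons, with
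\[ x_{\alpha,\beta}=u^{\pm1},\qquad x_{\alpha,\gamma}=v^{\pm1},\qquad x_{\beta,\gamma}=1\qquad(x\in N^\pm). \]
This satisfies the first list, but the mirror of (T5) would require $uv=vu$.
\end{proof}

\section{The classification}

By a \emph{monoidal tensor} we mean the tensor of a monoidal biclosed structure. We first determine its operations $H$ and $K$, and then $P$.

\subsection{Only six modes.}

\begin{Proposition}\label{prop:flat}
A monoidal tensor other than the funny tensor product is flat.
\end{Proposition}
\begin{proof}
By Theorem~\ref{thm:BG} and Proposition~\ref{prop:funny}, $D(1,1)$ has a single 1-cell, so its 2-cells form a commutative monoid $M$. Gray-functors $\two\otimes\two\to\BB^3M$ correspond to endomorphisms of $M$. Hence a Gray-functor $\phi\colon A\otimes\two\to\BB^3M$ assigns an endomorphism $\phi_f$ to each 1-cell $f$ of $A$. By (S1) the corner hom of $\three\otimes\two$ has $M\oplus M$ as its 2-cells, and the collapses show that the long edge induces the diagonal $M\to M\oplus M$. Therefore $\phi_{f;f'}=\phi_f+\phi_{f'}$.

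Let $\wedge$ be the map $\two\otimes\two\to\two\times\two\to\two$ taking the minimum. Take $A=\two\otimes\two$, and let $\phi$ be
\[ (\two\otimes\two)\otimes\two\cong\two\otimes(\two\otimes\two)\xrightarrow{\ \two\otimes\wedge\ }\two\otimes\two\longrightarrow\BB^3M, \]
where the last map corresponds to $1_M$. Then $\phi_f=1_M$ on the side $(0,1)\to(1,1)$ of $A$. On the other three sides $\phi_f=0$, since on those faces $\phi$ factors through $\two$. The two paths across $A$ are equal, so $1_M=0$.
\end{proof}

Say that a flat tensor \emph{has modes} $(\mu,\nu)$ if there is a natural transformation $\theta\colon\otimes_{(\mu,\nu)}\to\otimes$ which is invertible on $H$ and $K$. By (F1) it is then invertible whenever one of its arguments is $\two$.

\begin{Proposition}\label{prop:modes}
A flat monoidal tensor has modes. If one of them is weak, the other is not $\md e$.
\end{Proposition}
\begin{proof}
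Call a functor $I\to C$ a \emph{path} in the category $C$. Paths have a composition $*$ given by $m$. The right adjoint of $H$ sends $C$ to a category $\Pa(C)$ whose objects are the paths. The two sections $U\to H(U)$ give two evaluation functors $\Pa(C)\to C$.

Consider Gray-functors into $[[C]]$ which commute with the projections to $G_2$. Those out of $[[U]]\otimes\two$ are the functors $H(U)\to C$. By cocontinuity, those out of $G_2\otimes(\two\times\two)$ are the commutative squares of paths. Now $[[I]]$ is obtained from $G_2\otimes\two$ by collapsing to points the copies of $\two$ over the two objects of $G_2$. Since $[[C]]$ has terminal fibres over those objects, the maps out of $(G_2\otimes\two)\otimes\two$ are the same as those out of $[[I]]\otimes\two$. These are the functors $H(I)\to C$, or the paths in $\Pa(C)$. So the associator tells us:
\begin{equation}\label{eq:paths}
\parbox{0.84\textwidth}{evaluation is a bijection from paths in $\Pa(C)$ from $u$ to $v$ to pairs of paths $p_0,p_1$ in $C$ with $u*p_1=p_0*v$.}
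\end{equation}
In particular, taking $C=I$, there is a path from the constant path at $0$ to $1_I$, with $p_0$ constant and $p_1=1_I$. Likewise there is a path from $1_I$ to the constant path at $1$, with $p_0=1_I$ and $p_1$ constant.

\emph{Suppose that $0=1$ in $I$.} Then every path has equal ends, so $1_I$ is constant and $I=1$. By Lemma~\ref{lem:gen}(b), $H(\two)$ is as in mode $\md e$ or $\md s$.

\emph{Suppose that $0\neq1$ and no arrow joins them.} Then $m$ carries an endomorphism of $0$ or $1$ into the first or second summand of $I+_1I$. Collapsing that summand shows that it is an identity. By Lemma~\ref{lem:gen}(b), $H(\two)$ is as in mode $\md n$.

\emph{Suppose that $0\neq1$ and some arrow $z$ joins them.} An isomorphism in any category gives a path, through the bijective on objects functor $I\to J$, and is determined by the value of that path at $z$. Suppose that $p_1$ arises in this way. The collapse $I+_1J\to I$ is fully faithful and is a retraction of $I\to I+_1I\to I+_1J$. Hence $u*p_1$ is the functor obtained from $u$ by transporting $u(1)$ along $p_1$. The same applies to $p_0*v$. So for isomorphisms $p_0,p_1$ the equation in \eqref{eq:paths} says that they form a natural transformation $u\Rightarrow v$. We conclude that \emph{an isomorphism of $\Pa(C)$ is determined by its two components, and that these are natural}.

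The same is true of every arrow $\phi\colon u\to v$ of $\Pa(C)$. To see this we may embed $C$ in an additive category, and so assume that it is additive. Now $\phi$ is a family of arrows $\phi(\xi)$ of $C$, indexed by the cross arrows $\xi$ of $H(\two)$ and compatible with composition in the fibres. Composition in $\Pa(C)$ is given by $(\phi\cdot\psi)(\xi)=\phi(\xi')\cdot\psi(\xi'')$, where $\xi'\cdot\xi''$ is a factorisation of the image of $\xi$ in $H(\three)=H(\two)+_IH(\two)$. This is bilinear. Therefore
\[ \begin{pmatrix}1_u&\phi\\0&1_v\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1_u&-\phi\\0&1_v\end{pmatrix} \]
are mutually inverse automorphisms of the pointwise sum $u\oplus v$. The assertion for them gives the assertion for $\phi$.

Apply this to the arrow of $\Pa(H(\two))$ given by the identity functor. Naturality provides a section $I\times\two\to H(\two)$ of the projection. The resulting idempotent of $H(\two)$ has the same components as the identity, so is the identity. By (F1) we have $H(U)=I\times U$, and $\Pa(C)$ is the functor category.

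If $z$ goes from $0$ to $1$, evaluate at $z$ the two paths found after \eqref{eq:paths}. We obtain natural transformations from the constant functor at $0$ to $1_I$, and from $1_I$ to the constant functor at $1$. Their components at $0$ and at $1$ respectively are identities. So $0$ is initial and $1$ is terminal, and $I$ is $\two$ or $J$. If $z$ goes from $1$ to $0$ then similarly $I$ is $\two^{op}$ or $J$.

We have found $\mu$, and the mirror argument gives $\nu$. To construct $\theta$ we make $A\star B\to A\otimes B$ a $(\mu,\nu)$-bimap. By naturality it suffices to give each cell, and check each equation, in its universal instance. For \eqref{eq:flat} and the modes $\md n,\md e,\md s$ this has been done. In a weak mode we take for $h$ the unique arrow of $I$ with the required ends. Its naturality and the three equations \eqref{eq:h} are then equations between parallel arrows of $I\times\two$, $I\times I$, $I$ and $I+_1I$. These are preorders, so the equations hold. The axioms for identities hold since $\two\otimes\two$ and $G_2\otimes1$ have only identity 3-cells.

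The final assertion follows from the last part of Proposition~\ref{prop:assoc}, since each tensor occurring there has $\two$ as one argument.
\end{proof}

\subsection{Whiskering.}

\begin{Lemma}\label{lem:whisker}
Let $\otimes$ be a flat tensor.
\begin{enumerate}
\item[(a)] If $I$ or $I'$ has two objects, then the objects $L_{ij},R_{ij}$ of $P(1,1)$, for $(i,j)$ in $I\times I'$, are all distinct.
\item[(b)] Let $\tau$ be a pretype with first mode $\mu$, and let $\theta\colon\otimes_\tau\to\otimes$ be invertible on $H$ and $K$. Let $U,W\in\{1,\two\}$. Suppose either that $\mu\in\{\md n,\md l,\md o\}$, or that $\mu=\md e$ and $\theta$ is invertible on $P(1,W)$. Then $\theta$ is invertible on the parts of $P(U,W)$ lying over $U_0$ and over $U_1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $X=[U]$ and $Y=[W]$. By (S1) the corner hom of $[X]\otimes[1,Y]$ is
\[ D(X,1)\bx Y\;+_{X\bx Y}\;D(X,Y). \]
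This is a pushout of three squares, with diagonals $H(U)\times J\times W$, $U\times J\times W$ and $P(U,W)$. By (S2) it is a square with sides $H'=H(U)+_UH(U)$ and $K(W)$, and its diagonal $P'$ is the colimit of a diagram of categories over $H'$. The only term of that diagram not built from $U$, $W$, $H(U)$ and $K(W)$ is $P(U,W)$, which lies over the second summand of $H'$.

Let $Z$ be the copy of $U_0$ in the first summand. The long edge and the collapse give $P(U,W)\to P'\to P(U,W)$, which exhibits the part of $P(U,W)$ over $U_0$ as a retract of the part of $P'$ over $Z$.

For (a) take $U=W=1$, and suppose that $I$ has two objects. Then $Z$ is disjoint from the second summand. Computing the colimit on objects, we find two objects of $P'$ over $Z$ for each object $j$ of $I'$, namely the images of $L_{0j}$ and $R_{0j}$. So $L_{0j}\neq R_{0j}$. Using $[Y,1]$ gives $L_{1j}\neq R_{1j}$, and the projections separate different pairs $(i,j)$. The case of $I'$ is the mirror image.

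In (b), the subcategory $Z\subseteq H'$ satisfies the hypothesis of (F2), so we may restrict the colimit to $Z$. The term $P(U,W)$ restricts to $\emptyset$ in modes $\md n,\md l,\md o$, and to a sum of copies of $P(1,W)$ in mode $\md e$. Hence $\theta$ is invertible on the part of $P'$ over $Z$, and so on its retract. For $U_1$ use $[Y,1]$.
\end{proof}

\subsection{The strict modes.}
The next result does not use associativity.

\begin{Proposition}\label{prop:strict}
A flat tensor with modes $\mu,\nu\in\{\md e,\md s\}$ is isomorphic to $\otimes_\tau$ for a pretype $\tau$, whose rule and E-system it determines up to isomorphism.
\end{Proposition}
\begin{proof}
Here $I=I'=1$, so $P=P(1,1)$ has just the objects $L$ and $R$, which may be equal. Let $t\colon L\to R$ be the identity if they are equal, and $\chi^+$ otherwise. Let $Q$ be the endomorphism monoid of $L$. There is a fully faithful functor $c\colon P\to Q$ which is the identity on $Q$ and sends $t$ to $1$.

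\emph{We first make $Q$ a comonoid.} By (S1) the corner hom of $D([1,1],[1])$ consists of two copies of $P$, with the object $R$ of one identified with the object $L$ of the other. Mark the copies with single and double primes, in that order. The long edge gives a functor from $P$ to this category. Call $x\colon L\to R$ \emph{positive} if it is sent to $x'\cdot x''$, and call $y\colon R\to L$ \emph{negative} if it is sent to $y''\cdot y'$. Thus positivity is the universal instance of the first equation of \eqref{eq:cross}. The arrows $\chi^\pm$ and $t$ are positive, and their inverses are negative.

Since $t$ is positive, applying $c$ gives a homomorphism $m_1\colon Q\to Q*Q$. It is coassociative and counital because the long edge is. By (F3), an arrow $x$ is positive just when $m_1(cx)=(cx)'(cx)''$, and similarly for negative arrows. Working in the second variable gives $m_2\colon Q\to Q*Q$ in the same way.

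\emph{We claim that $m_1=m_2$.} This is an Eckmann--Hilton argument. The 2-category $D([1,1],[1,1])$ is glued from four copies of $D([1],[1])$ on the grid $\{0,1,2\}^2$. Attach a copy $Q'$ of $Q$ to the small square from $(1,0)$ to $(2,1)$, and a copy $Q''$ to that from $(0,1)$ to $(1,2)$. Form a 2-category on the grid whose hom from $p$ to $q$, for $p\leq q$, is the coproduct of the monoids attached to squares between $p$ and $q$. Composition is given by inclusions, which makes sense because in any composable pair of homs at most one is non-trivial.

Map $D([1,1],[1,1])$ to this 2-category by $c$ on the two chosen squares and trivially on the other two. Restriction to the large square gives $Q\to Q'*Q''$. Subdividing first in the first variable and using the counit laws for $m_2$, we see that this map is $m_1$. Subdividing in the other order, we see that it is $m_2$.

\emph{Now we find the pretype.} By Theorem~\ref{thm:Bergman}, $P$ is presented by its positive and negative arrows, subject to the relations $x\cdot y=1$ and $y\cdot x=1$ which hold among them, and to $t=1$ if $L=R$. Let $N$ be the E-system of those positive and negative arrows other than $\chi^+,\chi^-,t$ and their inverses. No relation involves both an element of $N$ and an omitted arrow, since a one-sided inverse of an invertible arrow is its inverse. If $L\neq R$, choose rule 1 or 2 according to whether $\chi^+\neq\chi^-$ or $\chi^+=\chi^-$. If $L=R$, the five possible patterns of equalities among $\chi^+,\chi^-,1$ are rules 3 to 7. This defines $\tau$. By the last sentence of Theorem~\ref{thm:Bergman}, the same procedure applied to $\otimes_\tau$ returns $\tau$, which proves uniqueness.

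For $x\in N$ let $x_{\alpha,\beta}$ be the image of $x$ under $\alpha\otimes\beta\colon G_2\otimes G_2\to A\otimes B$. The equations on the left of \eqref{eq:cross} hold because $m_1=m_2$, and the axioms for identities hold because $I=I'=1$. For the equations on the right, (S1) shows that the collapse from $[1,[1],1]\otimes G_2$ to $G_2\otimes G_2$ is invertible on corner homs. It sends both sides of the upper equation to $x$, and the lower equation is its mirror. We obtain $\theta\colon\otimes_\tau\to\otimes$, invertible on $H$, $K$ and $P(1,1)$.

\emph{It remains to reach $P(\two,\two)$.} We prove the following for $W\in\{1,\two\}$.
\begin{equation}\label{eq:claim}
\parbox{0.84\textwidth}{If $\theta$ is invertible on $P(1,W)$, and either $\mu=\md e$ or $K(W)=W$, then $\theta$ is invertible on $P(\two,W)$.}
\end{equation}
This suffices. Passing to the mirror if necessary, we may assume that $(\mu,\nu)\neq(\md s,\md e)$. The mirror of \eqref{eq:claim} then takes us from $P(1,1)$ to $P(1,\two)$, and \eqref{eq:claim} takes us on to $P(\two,\two)$.

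If $\mu=\md e$ then \eqref{eq:claim} follows from Lemma~\ref{lem:whisker}(b), since $H(\two)$ is the union of $\two_0$ and $\two_1$. So let $\mu=\md s$ and $K(W)=W$. Then $\theta\colon P_\tau(\two,W)\to P(\two,W)$ is invertible on both fibres over $\two$, and is surjective by Lemma~\ref{lem:gen}(c). We must show that it is injective on cross arrows.

Let $\alpha,\alpha'$ be the generating 2-cells of $A=[[1],[1]]$, and let $\zeta\colon G_3\to A$ send the generating 3-cell $\Gamma$ to their interchanger $\alpha\alpha'\Rrightarrow\alpha'\alpha$ (we omit whiskers). By cocontinuity $\theta$ is invertible at $(A,[[W]])$. So it is enough to show that $\zeta\otimes_\tau[[W]]$ is injective on the cross arrows of $P_\tau(\two,W)$. We do this by normal forms.

Let $G$ be the groupoid on two \emph{distinct} objects $L,R$ freely generated by the one or two elements of $\{\chi^+,\chi^-\}$. Let $\bar N$ be $N$, enlarged by $t$ and its inverse if $t\neq\chi^\pm$. Let $E$ be obtained from $G\times W$ by adjoining a copy of $\bar N$, with its relators, over each object of $W$. Then $P_\tau(1,W)$ is $E$ under rules 1 and 2, and is $E$ with the arrows $t$ contracted under the others. A cross arrow of $P_\tau(\two,W)$ is represented by a composable word
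\begin{equation}\label{eq:word}
g_0\cdot n_1\cdot g_1\cdots n_r\cdot g_r\qquad(g_i\in G\times W,\ n_i\in\bar N)
\end{equation}
with a marked index $j$. The mark means that $\Gamma$ is inserted next to $g_j$, with which it commutes. For parallel arrows we can use words with the same ends in $E$. After cancelling, we may assume that there is no $i\neq j$ for which $g_i=1$ and $n_in_{i+1}$ is a relator.

Put $D=D([1],[W])$. By (S1) the corner hom of $A\otimes_\tau[[W]]$ is the pushout
\[ D\bx[1]\;+_{[1]\bx[W]\bx[1]}\;[1]\bx D . \]
These three 2-categories have as objects the vertices of a cube, and have the same homs along its edges. So in the pushout the hom $T$ from the first vertex to the last is the pushout $T'+_{J_6\times W}T''$ of the corresponding homs. Here $J_6$ is the indiscrete category on the six orderings of $\alpha,\alpha',\beta$, and the projections from $T'$ and $T''$ to $P_\tau(1,W)$ are fully faithful.

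Under rules 1 and 2 both legs of this pushout are bijective on objects. The arrows of $J_6$ move $\beta$ past $\alpha$ by $\chi^+$, and past $\alpha'$ by $\chi^-$. Contracting $J_6$ therefore gives an equivalence from $T$ to
\[ T^\circ=E/(\chi^+=1)\;+_W\;E/(\chi^-=1). \]
Under the other rules, $T$ is obtained from the category just described, before $J_6$ is contracted, by contracting four copies of $t$ over each object of $W$. These form the two chains
\[ \alpha\alpha'\beta\to\alpha\beta\alpha'\to\beta\alpha\alpha',\qquad \alpha'\alpha\beta\to\alpha'\beta\alpha\to\beta\alpha'\alpha . \]
So by (F3), in all cases two parallel words are equal in $T$ just when they are equal in $T^\circ$.

The category $T^\circ$ is obtained from $\hat G\times W$ by adjoining two copies $\bar N'$ and $\bar N''$ of $\bar N$ at each object. Here $\hat G$ is the group $G/(\chi^+=1)*G/(\chi^-=1)$. If $\chi^+\neq\chi^-$ then $\zeta$ sends $\chi^+$ and $\chi^-$ to free generators of $\hat G$; otherwise $G$ is indiscrete. In either case the induced functor $G\to\hat G$ is faithful. Each arrow of $T^\circ$ is represented by a unique word in which no relator can be cancelled. Indeed two cancellations can overlap only in a word $xyz$ with $x=z$, and then they have the same result.

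By \eqref{eq:cross}, the image of \eqref{eq:word} in $T^\circ$ is found by replacing each $n_i$ by a block of two letters:
\[
\begin{array}{c|cc}
 & n_i=x\in\bar N^+ & n_i=y\in\bar N^-\\ \hline
i\leq j & x''\cdot x' & y'\cdot y''\\
i>j & x'\cdot x'' & y''\cdot y'
\end{array}
\]
This word admits no cancellation. A cancellation between the blocks of $n_i$ and $n_{i+1}$ would require $n_in_{i+1}$ to be a relator. Then $g_i$ would be an endomorphism with trivial image, hence an identity, and so $i=j$. But at $j$ the adjacent letters of two blocks of opposite sign lie in different copies of $\bar N$.

Consequently the image determines the blocks, and so the $n_i$ and $j$. It also determines the images of the $g_i$, and so the $g_i$ themselves, since their sources and targets are now known. This proves \eqref{eq:claim}.
\end{proof}

\subsection{The weak modes.}

\begin{Proposition}\label{prop:weak}
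A monoidal tensor with modes $\mu,\nu\in\{\md s,\md l,\md o,\md p\}$, not both $\md s$, is isomorphic to $\otimes_\tau$ for exactly one type $\tau$ in \textup{(II)}.
\end{Proposition}
\begin{proof}
Let $\Pi=P_{(\mu,\nu)}(1,1)$. Up to equivalence it is obtained by gluing two copies of the preorder $I\times I'$ at the objects $(0,1)$ and $(1,0)$. By Lemmas~\ref{lem:gen}(a) and~\ref{lem:whisker}(a), the functor $\theta\colon\Pi\to P(1,1)$ is bijective on objects. We show that it is the quotient by some subset of \eqref{eq:two}. Up to passing to the mirror there are two cases.

\emph{Suppose that $\mu\in\{\md l,\md o\}$.} By Lemma~\ref{lem:whisker}(b), $\theta$ is invertible on the two fibres over $I\cong\two$. So it is surjective by Lemma~\ref{lem:gen}(c). If $\nu=\mu$ then $(0,1)$ and $(1,0)$ are the middle vertices of a commutative square. The only hom-sets of $\Pi$ with more than one element are then $\{\hat\chi^+,\hat\chi^-\}$ and $\{\check\chi^+,\check\chi^-\}$, and there are four quotients. If $\nu\neq\mu$ then these vertices are a least and a greatest element, and are not isomorphic. Up to isomorphism of source and target, the only such hom-set is then $\{\hat\chi^+,\hat\chi^-\}$, and there are two quotients.

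\emph{Suppose that $\mu=\md p$ and $\nu\in\{\md s,\md p\}$.} Then $\Pi$ is equivalent to the infinite cyclic group generated by $\hat\chi^+\cdot(\hat\chi^-)^{-1}$. Let $\bar\otimes$ be the pushout of $\otimes\leftarrow\otimes_{(\mu,\nu)}\to\otimes_{(\md s,\md s)}$, where the second map sends the cells $h$ and $k$ to identities. It is a flat tensor with modes $(\md s,\md s)$. Its category $\bar P(1,1)$ is obtained from $P(1,1)$ by contracting two disjoint copies of the indiscrete category $I\times I'$. So $\bar P(1,1)$ has two objects, and $P(1,1)\to\bar P(1,1)$ is an equivalence by (F3). By Proposition~\ref{prop:strict}, $\bar\otimes$ is given by rule 1 or 2 and an E-system $N$. It suffices to prove that $N$ is empty.

Let $q\colon\omega\Rrightarrow\omega'$ be an arrow of $P(1,1)$, viewed as a 3-cell of $G_2\otimes G_2$, and let $d$ be the arrow of $\two$. In $(G_2\otimes G_2)\otimes\two$ naturality of $h$ gives $q_0\cdot h_{\omega',d}=h_{\omega,d}\cdot q_1$. By \eqref{eq:h}, the cells $h_{\omega,d}$ and $h_{\omega',d}$ are built from cells $h_{\alpha,d}$ and $h_{\beta,d}$ lying in faces. The quotient $G_2\otimes\two\to[[I]]=[[J]]$ sends $d$ to identities, and sends $h_{\beta,d}$ to the generating 3-cell $\Delta\colon\beta\Rrightarrow\beta'$. Apply the associator, followed by this quotient in the second variable. The cells $h_{\alpha,d}$ become identities, and with whiskers omitted we obtain
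\[ q_{\alpha,\beta}\cdot\Delta=\Delta\cdot q_{\alpha,\beta'} \]
in $G_2\otimes[[J]]$. The same equation therefore holds in $G_2\,\bar\otimes\,[[J]]$ for every arrow of $\bar P(1,1)$. But there is a Gray-functor $G_2\,\bar\otimes\,[[J]]\to\BB^3\mathbb Z$ sending $\Delta$ to $0$ and, for $x\in N^\pm$, sending $x_{\alpha,\beta}$ to $0$ and $x_{\alpha,\beta'}$ to $\pm1$. Hence $N$ is empty.

In both cases there is a unique type $\tau$ for which $\theta$ induces a map $\otimes_\tau\to\otimes$ invertible on $P(1,1)$. By Lemma~\ref{lem:gen}(c) and its mirror, this map is surjective on $P(\two,1)$ and then on $P(\two,\two)$. The presentation of $P_\tau$ shows that the composite
\[ P_\tau(\two,\two)\longrightarrow P(\two,\two)\longrightarrow P(1,1)\times\two\times\two \]
is invertible. So the first map is also injective, and $\otimes_\tau\cong\otimes$.
\end{proof}

\begin{Theorem}\label{thm:main}
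Up to isomorphism, the monoidal biclosed structures on $\GCat$ are the funny tensor product and the structures $\otimes_\tau$ for the types $\tau$ in \textup{(I)}--\textup{(IV)}. No two of these are isomorphic. Thus there are
\[ 1+11+34+28=74 \]
structures, together with two for each isomorphism class of non-empty E-systems.
\end{Theorem}
\begin{proof}
The listed structures exist by \cite{Weber} and Propositions~\ref{prop:exist} and~\ref{prop:assoc}. Let $\otimes$ be a monoidal tensor other than the funny one. By Propositions~\ref{prop:flat} and~\ref{prop:modes} it has modes $(\mu,\nu)$, and $\md e$ is not paired with a weak mode.

If $\mu=\md n$ then $H(\two)=\two_0+\two_1$. So $\theta$ is invertible on $P(\two,\two)$ by Lemma~\ref{lem:whisker}(b), and $\otimes$ has type (I). The case $\nu=\md n$ is the mirror image. If $\mu,\nu\in\{\md e,\md s\}$ then $\otimes$ is given by a pretype, by Proposition~\ref{prop:strict}. This is a type in (III) or (IV) by Proposition~\ref{prop:assoc}. The remaining cases are those of Proposition~\ref{prop:weak}.

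The isomorphisms found are monoidal, because in each case the faces are jointly epimorphic and so determine the associator. Finally, $\two\otimes\two$ distinguishes the funny tensor product from the others. The categories $H(\two)$ and $K(\two)$, with their sections, determine the modes. The rest of the type is determined by Propositions~\ref{prop:strict} and~\ref{prop:weak}.
\end{proof}

\subsection{No higher cells between categories.}

\begin{Corollary}\label{cor:cat}
For every monoidal biclosed structure on $\GCat$, the full subcategory $\Cat$ is closed under the tensor product, which restricts to the funny or the cartesian product.
\end{Corollary}
\begin{proof}
For the funny tensor product this follows from its pushout formula. For categories $A$ and $B$ a $\tau$-bimap is merely a flat bimap, that is, a Gray-functor out of $A\times B$.
\end{proof}

\subsection{The symmetric structures.}

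\begin{Corollary}
Exactly $18$ of the $74$ structures admit a symmetry. So does a proper class of the structures of type \textup{(IV)}.
\end{Corollary}
\begin{proof}
Passing to the mirror exchanges the two modes, the two equations \eqref{eq:two}, rules 5 and 6, and the sets $N^+$ and $N^-$. Among the $74$ structures it fixes the funny tensor product, one of type (I), six of type (II) and ten of type (III). For these, exchanging the variables of a bimap gives an involutive natural isomorphism $A\otimes B\cong B\otimes A$. The same holds in type (IV) when $N^+$ and $N^-$ are two copies of one set and there are no relators. The hexagon commutes when one of its objects is $1$, and so always, since the faces are jointly epimorphic.
\end{proof}

\subsection{The role of associativity.}
The theorem of \cite{BG} does not assume associativity. Up to dimension two our results do not need it either.

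\begin{Theorem}\label{thm:nonassoc}
Let $\otimes$ be a bifunctor with unit on $\GCat$ which is cocontinuous in each variable. Then either $\otimes$ is the funny tensor product, or for all Gray-categories $A$ and $B$ the sesquicategory $|A\otimes B|_2$ is the quotient of $|A\star B|_2$ by \eqref{eq:flat} and one of the following five sets of equations between 2-cells, which depends only on $\otimes$:
\[ \emptyset,\quad\{\alpha_0=\alpha_1\},\quad\{\beta_0=\beta_1\},\quad\{\alpha_0=\alpha_1,\ \beta_0=\beta_1\},\quad\{\alpha_0=\alpha_1,\ \beta_0=\beta_1,\ \alpha\beta=\beta\alpha\}. \]
All of these cases occur.
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:funny} we may suppose that the cartesian alternative of Theorem~\ref{thm:BG} holds. Replace $A\otimes B$ by the pushout of
\[ A\otimes B\longleftarrow|A|_1\otimes|B|_1\longrightarrow|A|_1\times|B|_1 . \]
By Theorem~\ref{thm:BG} this does not change the underlying sesquicategory, and the result is a flat tensor.

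By Lemmas~\ref{lem:gen}(a) and~\ref{lem:whisker}(a) there are five possibilities for the objects of $I$, $I'$ and $P(1,1)$. They are those of the types $(\md n,\md n)$, $(\md e,\md n)$, $(\md n,\md e)$, and $(\md e,\md e)$ with rule 1 or 3. These types impose the five displayed sets of equations and adjoin nothing. For the matching type $\tau$ we therefore have a map $\otimes_\tau\to\otimes$ which is bijective on the objects of $I$, $I'$ and $P(1,1)$. By Lemma~\ref{lem:fibres} it is bijective on the objects of $H(\two)$, $K(\two)$ and $P(\two,\two)$. Hence $|G_3\otimes_\tau G_3|_2\cong|G_3\otimes G_3|_2$, and (F1) completes the proof.
\end{proof}

In dimension three associativity is essential, even for Corollary~\ref{cor:cat}. Let $M$ be any commutative monoid. Consider flat bimaps equipped, for all 1-cells $f$ and $g$, with a homomorphism from $M$ to the endomorphisms of the identity 2-cell on the 1-cell \eqref{eq:flat}. We ask that these homomorphisms be trivial when $f$ or $g$ is an identity and be additive, after whiskering, under composition in each variable. Internal homs are obtained from those of type $(\md n,\md n)$ by attaching such homomorphisms to the 1-cells, adding them under composition, and keeping all 2-cells and 3-cells between the underlying 1-cells. So these bimaps are represented by a tensor, for which the diagonal of $\two\otimes\two$ has $M$ as its monoid of 3-cells. By Proposition~\ref{prop:flat} this tensor is monoidal only when $M$ is trivial.

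\end{document}
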